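\documentclass[11pt,reqno]{amsart}
\usepackage{times,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Carleson measures for multiradial weights]{Carleson measures for Fock and Bergman
spaces with arbitrary multiradial plurisubharmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30H20, 32A36, 47B35}
\keywords{Fock space, Bergman space, Reinhardt domain, Carleson measure, Berezin transform}

\begin{abstract}
We consider the space $F^p_\varphi$ of holomorphic functions in $L^p(\Omega,e^{-\varphi}dV)$,
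where $\Omega$ is $\C^n$ or any other pseudoconvex Reinhardt domain and $\varphi$ is any
plurisubharmonic function of $|z_1|,\dots,|z_n|$. For $0<p\le q<\infty$ we characterize the
measures $\mu$ such that $F^p_\varphi$ embeds in $L^q(\mu)$. We show that $\mu$ is a Carleson
measure for $F^2_\varphi$ if and only if its Berezin transform is bounded, and we reverse
Berezin's trace inequality for positive Toeplitz operators. No smoothness, doubling, curvature,
or finite type condition is imposed, and the constants are independent of $\Omega$ and $\varphi$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a pseudoconvex Reinhardt domain, possibly unbounded, and let $dV$ be
Lebesgue measure. Let $\varphi\not\equiv-\infty$ be a plurisubharmonic function on $\Omega$ that
is multiradial, that is, depends only on $|z_1|,\dots,|z_n|$. For $0<p<\infty$ let $F^p_\varphi$
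consist of the holomorphic functions $f$ on $\Omega$ with
$$\|f\|_p^p=\int_\Omega|f|^pe^{-\varphi}\,dV<\infty.$$
This is a weighted Fock space when $\Omega=\C^n$, and it is the Bergman space of $\Omega$ when
$\varphi=0$. We assume that it is not the zero space. Throughout, $\mu$ is a locally finite
positive Borel measure on $\Omega$. It is a Carleson measure for $F^p_\varphi$ if this space
embeds continuously in $L^p(\mu)$.

Our starting point is the theorem of Cho and Zhu \cite{CZ}, who described the Carleson measures
for the Fock-Sobolev space $F^{p,m}$ by the masses of Euclidean disks. Up to an equivalent norm,
their space is $F^p_\varphi$ with
$$\varphi(z)=\frac p2\left(|z|^2-m\log(m+|z|^2)\right).$$
Much work has gone into finding out how far such a theorem reaches. Fock spaces have been treated
for weights whose complex Hessian is comparable to the identity \cite{SV}, for regular radial
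weights \cite{CP,SY}, for $A_\infty$ perturbations of the Gaussian \cite{CFP}, and recently for
doubling weights that have a regularization with comparable Hessian eigenvalues \cite{LWZ}. For
Bergman spaces the known cases include strongly pseudoconvex domains \cite{AS}, convex domains of
finite type \cite{LLW}, and domains of bounded intrinsic geometry \cite{Ph,BIG}.

The common method is local. For $p=2$ it rests on an inequality
\begin{equation}
|f(z)|^2\le CK(z,z)\int_{B(z)}|f|^2e^{-\varphi}\,dV,
\label{local}
\end{equation}
where $K$ is the reproducing kernel and $B(z)$ is a ball about $z$ in a suitable metric, together
with a lower bound for the kernel on $B(z)$. The hypotheses above serve to secure these two
estimates. To see what can happen without them, take $\varphi=\log|z|$ on the annulus
$1/R<|z|<R$. The mass of every monomial sits near one of the two boundary circles, and $K(1,1)$ is
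comparable to $1/R$. A Poincar\'e ball of fixed radius about $1$ lies in $R^{-c}<|z|<R^c$ for a
fixed $c<1$. So the constant in (\ref{local}) blows up with $R$, already for $f=1$. In several
variables such long necks occur within a single space, and they can point in any direction
relative to the lattice of exponents.

The purpose of this paper is to solve the Carleson measure problem for all of the spaces
$F^p_\varphi$. This covers, for example, every sum of squared moduli of monomials (the model
weights of \cite{Da}), every pseudoconvex Reinhardt domain of finite or infinite type, and the
generalized Hartogs triangles.

We need some notation. Let $\Gamma$ be the set of $k\in\Z^n$ such that $z^k\in F^p_\varphi$. For
$k\in\Gamma$ let $\Sigma_k$ be the covariance matrix of $(\log|z_1|,\dots,\log|z_n|)$ under the
probability measure proportional to $|z^k|^pe^{-\varphi}dV$. Let $T_k$ be the image of the
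ellipsoid $\{y\in\R^n:y\cdot\Sigma_k^{-1}y\le1\}$ in the torus $\T^n=\R^n/2\pi\Z^n$. For
$\theta\in\T^n$ define the sector
$$S(k,\theta)=\left\{(r_1e^{iy_1},\dots,r_ne^{iy_n})\in\Omega:r_j\ge0,\ y\in\theta+T_k\right\}.$$
Thus $T_k$ is an arc of length about $(k+1)^{-1/2}$ for the classical Fock space, and about
$(k+1)^{-1}$ for the Bergman space of the disk. In general it may wind around the torus many times.

The following three theorems are our main results.

\begin{thma}
Suppose $0<p\le q<\infty$. Then the following conditions on $\mu$ are equivalent.
\begin{enumerate}
\item[(a)] There is a constant $C_1$ such that $\int_\Omega|f|^q\,d\mu\le C_1\|f\|_p^q$ for all
$f\in F^p_\varphi$.
\item[(b)] There is a constant $C_2$ such that
$$\int_{S(k,\theta)}|z^k|^q\,d\mu\le C_2\left[\int_{S(k,\theta)}|z^k|^pe^{-\varphi}\,dV\right]^{q/p}$$
for all $k\in\Gamma$ and $\theta\in\T^n$.
\end{enumerate}
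The best constants $C_1$ and $C_2$ are comparable, with bounds depending only on $n$, $p$, and $q$.
\end{thma}

When $p=2$, the Berezin transform of $\mu$ is
$$\widetilde\mu(u)=\int_\Omega\frac{|K(z,u)|^2}{K(u,u)}\,d\mu(z).$$
We consider it only at points $u\in\Omega$ with no zero coordinate, where $K(u,u)>0$. A Carleson
measure $\mu$ defines a Toeplitz operator $\mathbf T_\mu$ on $F^2_\varphi$ by
$\langle\mathbf T_\mu f,f\rangle=\int|f|^2\,d\mu$.

\begin{thmb}
The measure $\mu$ is a Carleson measure for $F^2_\varphi$ if and only if $\widetilde\mu$ is
bounded. Moreover,
$$\sup\widetilde\mu\le\|\mathbf T_\mu\|\le C_n\sup\widetilde\mu,$$
where $C_n$ depends only on the dimension.
\end{thmb}

\begin{thmc}
Let $d\lambda(u)=K(u,u)e^{-\varphi(u)}\,dV(u)$. Suppose $\Phi:[0,\infty)\to[0,\infty)$ is convex,
$\Phi(0)=0$, and $\Phi\not\equiv0$. Then
$$\int_\Omega\Phi(\widetilde\mu)\,d\lambda\le\tr\Phi(\mathbf T_\mu)\le
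\int_\Omega\Phi(C_n\widetilde\mu)\,d\lambda,$$
where $C_n$ depends only on the dimension, and the trace is taken to be infinite if $\mu$ is not a
Carleson measure. In particular,
\begin{enumerate}
\item[(a)] for $1\le s<\infty$, $\mathbf T_\mu$ is in the Schatten class $S_s$ if and only if
$\widetilde\mu\in L^s(d\lambda)$;
\item[(b)] $\mathbf T_\mu$ is compact if and only if $(\widetilde\mu-t)_+\in L^1(d\lambda)$ for
every $t>0$.
\end{enumerate}
\end{thmc}

The first inequality in Theorem C is Berezin's \cite{Be}; the point is its converse. Statements
like Theorem B are known as the reproducing kernel thesis. The thesis fails for model spaces
\cite{NV}, and we show in Proposition~\ref{sharp} that Theorem B becomes false if
plurisubharmonicity is dropped.

The main idea is as follows. We do not estimate $f(z)$ by the values of $f$ near $z$. Instead we
use its values on the sets where the individual monomials have their mass, which may be far from
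$z$. Decomposing the Laurent series of $f$ gives such an estimate in the form of an $\ell^1$ sum,
and this is good enough only when $q\le1$. Passing from $f$ to $f^N$ lowers the exponent, but it
brings in fractional powers $z^{k/N}$, on which $\mu$ cannot be tested. The remedy is to split $f$
first according to the residues of its exponents modulo $N$. The $N$-th power of each piece then
involves only $N$-th powers of monomials that belong to the space.

Some of the tools have known antecedents. Our ellipsoids of exponents are the Dikin ellipsoids of
a logarithmic Laplace transform; see \cite{BE}. Frequency decompositions of a similar kind were
used for tubes over cones in \cite{BBGR}. The fact that congruent lattice points have an integral
average is familiar from the geometry of numbers; see \cite{Do} for example. Our method needs the
torus symmetry, and we do not settle the problem for general plurisubharmonic weights or for
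$q<p$.

\section{Preliminary Estimates}

In this section we describe the geometry attached to a monomial and construct the test functions.
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$, $p$, and $q$, and $X\sim Y$ if
also $Y\lesssim X$. The torus carries its Haar probability measure, and $|T|$ is the measure of
$T\subset\T^n$. The dot product is extended bilinearly to $\C^n$.

Off the coordinate hyperplanes we write $z=e^\zeta=(e^{\zeta_1},\dots,e^{\zeta_n})$ with
$\zeta=x+i\theta$. It is standard that $D=\{x\in\R^n:e^x\in\Omega\}$ is open and convex, that
$\varphi(e^x)$ is a finite convex function on $D$, and that each holomorphic function on $\Omega$
has a Laurent series converging absolutely and locally uniformly. Its exponents $k$ satisfy
$k_j\ge0$ whenever $\Omega$ meets $\{z_j=0\}$. See \cite{JP}. Therefore
$$\|f\|_p^p=\int_D\int_{\T^n}|f(e^{x+i\theta})|^p\,d\theta\,\omega(x)\,dx,\qquad
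\omega(x)=(2\pi)^ne^{2(x_1+\dots+x_n)-\varphi(e^x)},$$
and $\omega$, extended by zero outside $D$, is log-concave.

For $\xi\in\R^n$ let
$$Z(\xi)=\int e^{p\xi\cdot x}\omega(x)\,dx.$$
The set where $Z$ is finite is convex, so every lattice point in the convex hull of $\Gamma$
belongs to $\Gamma$. If $Z(\xi)<\infty$, let $b_\xi$ and $\Sigma_\xi$ be the mean and the
covariance matrix of the log-concave probability density
$$\omega_\xi(x)=e^{p\xi\cdot x}\omega(x)/Z(\xi).$$
We put
$$\Delta_\xi=(\det\Sigma_\xi)^{1/2},\qquad|l|_\xi=|\Sigma_\xi^{1/2}l|,\qquad
|y|_\xi^*=|\Sigma_\xi^{-1/2}y|.$$

A log-concave probability density on $\R^n$ with mean zero and identity covariance is at most
$Ce^{-a|x|}$ everywhere and at least $1/C$ for $|x|\le2a$, where $a\in(0,1)$ and $C$ depend only
on $n$. See \cite[Section 3.2]{KS} and \cite[Theorem 5.14]{LV}. After an affine change of
variables this says
\begin{equation}
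\omega_\xi(x)\lesssim\Delta_\xi^{-1}e^{-a|x-b_\xi|_\xi^*}\ \text{ for all }x,\qquad
\omega_\xi(x)\gtrsim\Delta_\xi^{-1}\ \text{ for }|x-b_\xi|_\xi^*\le2a.
\label{env}
\end{equation}
Fix $\varepsilon=\frac a6\min(\frac1p,\frac12)$. For $k\in\Gamma$ define
$$E_k=\{x:|x-b_k|_k^*\le a\},\qquad U_k(t)=\{\xi:|\xi-k|_k\le t\},\qquad
A_k=\Z^n\cap U_k(3\varepsilon).$$
Note that $E_k$ is a compact subset of $D$.

\begin{lem}
Every exponent that occurs in the Laurent series of a function $f\in F^p_\varphi$ belongs to
$\Gamma$.
\label{exp}
\end{lem}

\begin{proof}
Suppose $z^k$ has coefficient $c_k\ne0$ and $Z(k)=\infty$. Let $F(x)=e^{pk\cdot x}\omega(x)$.
Fix a closed ball $B\subset D$ with center $x_0$ and radius less than $1$, and a number $c$ with
$0<c<\min_BF$. The open convex set $\{F>c\}$ is unbounded, for otherwise the log-concave function
$F$ would decay exponentially. So it contains $B+tv$ for some $v\ne0$ and all $t\ge0$.

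The plurisubharmonic function $|f(e^\zeta)e^{-k\cdot\zeta}|^p$ is at least $|c_k|^p$ at some point
with $\re\zeta=x_0+tv$. By the sub-mean value inequality, the part of $\|f\|_p^p$ coming from
$x\in B+tv$ has a positive lower bound independent of $t$. This is impossible.
\end{proof}

\begin{lem}
Suppose $k,m\in\Gamma$.
\begin{enumerate}
\item[(a)] If $\xi\in U_k(3\varepsilon)$, then $Z(\xi)\sim Z(k)e^{p(\xi-k)\cdot b_k}$ and
$|\cdot|_\xi\sim|\cdot|_k$.
\item[(b)] $A_k\subset\Gamma$.
\item[(c)] If $U_k(3\varepsilon)$ meets $U_m(3\varepsilon)$, or if $E_k$ meets $E_m$, then
$|\cdot|_m\sim|\cdot|_k$ and $|m-k|_k\lesssim1$.
\end{enumerate}
\label{geo}
\end{lem}

\begin{proof}
Suppose more generally that $|\xi-k|_k\le a/(2p)$. By (\ref{env}),
$$\frac{Z(\xi)}{Z(k)}e^{-p(\xi-k)\cdot b_k}=\int e^{p(\xi-k)\cdot(x-b_k)}\omega_k(x)\,dx\sim1.$$
Consequently $\omega_\xi(x)\lesssim\Delta_k^{-1}e^{-a|x-b_k|_k^*/2}$ everywhere, and
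$\omega_\xi\gtrsim\Delta_k^{-1}$ on $E_k$. These bounds show that the variance of $l\cdot x$ under
$\omega_\xi$ is comparable to $|l|_k^2$. This proves (a).

For (b) it remains to consider an index $j$ such that $\Omega$ meets $\{z_j=0\}$. Since $\varphi$
is locally bounded above, $Z(\xi)<\infty$ forces $\xi_j>-2/p$. The ellipsoid $U_k(a/(2p))$ is
symmetric about $k$, so $|\xi_j-k_j|<k_j+2/p$ on it. On $U_k(3\varepsilon)$ we therefore have
$$|\xi_j-k_j|<\min(1,p/2)(k_j+2/p)\le k_j+1.$$
Hence $\xi_j\ge0$ if $\xi$ is a lattice point.

The first case of (c) follows from (a). In the second case take $x_0\in E_k\cap E_m$. For
$|y|_k^*\le a$ we have $\omega_k(x_0+y)\sim\omega_k(x_0)$, and so
$$\frac{\omega_m(x_0+y)}{\omega_m(x_0)}\sim e^{p(m-k)\cdot y}.$$
The left side is bounded above, by (\ref{env}). This gives $|m-k|_k\lesssim1$. The left side is
then also bounded below, and (\ref{env}) gives $|y|_m^*\lesssim1$. Thus
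$|\cdot|_m^*\lesssim|\cdot|_k^*$. Interchanging $k$ and $m$ and passing to the dual norms finishes
the proof.
\end{proof}

We next choose a net in $\Gamma$ and a partition of unity.

\begin{lem}
There exist a set $\Lambda\subset\Gamma$ and smooth functions $\eta_k:\R^n\to[0,1]$,
$k\in\Lambda$, with the following properties.
\begin{enumerate}
\item[(a)] The families $\{A_k\}_{k\in\Lambda}$ and $\{E_k\}_{k\in\Lambda}$ have overlap
$\lesssim1$.
\item[(b)] $\eta_k$ is supported in $U_k(\varepsilon)$, and $\sum_k\eta_k=1$ on $\Gamma$.
\item[(c)] $\eta_k(\xi)=\int_{\R^n}g_k(y)e^{i\xi\cdot y}\,dy$, where
$\int|g_k(y)|(1+|y|_k^*)^L\,dy\le C(n,p,L)$ for every $L>0$.
\end{enumerate}
\label{net}
\end{lem}

\begin{proof}
Let $0<\delta<\varepsilon$ and let $\Lambda\subset\Gamma$ be maximal with the sets $U_k(\delta)$
pairwise disjoint. For each $m\in\Gamma$, the set $U_m(\delta)$ meets some $U_k(\delta)$ with
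$k\in\Lambda$, and then $|m-k|_k\lesssim\delta$ by Lemma~\ref{geo}. We fix $\delta=\delta(n,p)$ so
that this gives $m\in U_k(\varepsilon/2)$.

Given $k\in\Lambda$, consider the points $m\in\Lambda$ that satisfy either hypothesis of
Lemma~\ref{geo}(c). The sets $U_m(\delta)$ are disjoint, have volume $\sim\Delta_k^{-1}$, and lie
in a fixed dilate of $U_k(1)$. So their number is $\lesssim1$, which proves (a).

Choose a smooth $\psi:\R^n\to[0,1]$ that is supported in $|t|\le\varepsilon$ and equals $1$ for
$|t|\le\varepsilon/2$. Let $\psi_k(\xi)=\psi(\Sigma_k^{1/2}(\xi-k))$. Enumerate $\Lambda$ and put
$\eta_k=\psi_k\prod(1-\psi_m)$, where $m$ runs over the predecessors of $k$. Then (b) holds. Only
boundedly many factors differ from $1$ on the support of $\psi_k$, and for these
$|\cdot|_m\sim|\cdot|_k$. So the functions $t\mapsto\eta_k(k+\Sigma_k^{-1/2}t)$ have a common
compact support and uniformly bounded derivatives of each order. Fourier inversion gives (c).
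\end{proof}

For $k\in\Gamma$ and $\theta\in\T^n$ let
$$d_k(\theta)=\min\{|y|_k^*:y\in\theta+2\pi\Z^n\}.$$
This function is even and subadditive, and $T_k=\{d_k\le1\}$. For $R\ge1$ the set $\{d_k\le R\}$
is covered by $\lesssim R^n$ translates of $T_k$. It follows that
\begin{equation}
\int_{\T^n}(1+d_k(\theta))^{-n-1}\,d\theta\lesssim|T_k|.
\label{vol}
\end{equation}
It also follows, since $d_m\sim d_k$, that $|T_m|\sim|T_k|$ for $m\in A_k$.

Fix a smooth even function $\chi$ on $\R^n$, supported in $|t|\le\varepsilon$, such that
$0\le\chi\le\chi(0)=1$ and $\widehat\chi\ge0$. A normalized convolution square of an even bump
function will do. Define
$$\chi_k(l)=\chi(\Sigma_k^{1/2}l),\qquad h_k(\zeta)=\sum_{l\in\Z^n}\chi_k(l)e^{l\cdot\zeta}.$$
The next lemma holds whatever the position of the ellipsoid $|l|_k\le\varepsilon$ relative to the
lattice. In particular, it allows $h_k\equiv1$.

\begin{lem}
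Suppose $k\in\Gamma$, $x\in\R^n$, and $\theta\in\T^n$.
\begin{enumerate}
\item[(a)] $h_k(x)\ge h_k(0)$, and $\re h_k(x+i\theta)\ge h_k(0)/2$ if $\theta\in T_k$.
\item[(b)] $h_k(i\theta)\gtrsim\Delta_k^{-1}\#\{y\in\theta+2\pi\Z^n:|y|_k^*\le1\}$. In particular,
$h_k(i\theta)\,d\theta$ is a probability measure.
\item[(c)] For every $L>0$,
$$|h_k(x+i\theta)|\le C(n,p,L)\,h_k(0)\,e^{2\varepsilon|x|_k^*}(1+d_k(\theta))^{-L}.$$
\item[(d)] $h_k(0)\sim1/|T_k|$ and $\#A_k\lesssim1/|T_k|$.
\end{enumerate}
\label{peak}
\end{lem}

\begin{proof}
Since $\chi$ is even, $h_k(x)=\sum\chi_k(l)\cosh(l\cdot x)\ge h_k(0)$. If $\theta\in T_k$ and
$\chi_k(l)\ne0$, then $\cos(l\cdot\theta)\ge\cos\varepsilon\ge1/2$. This proves (a).

Let $X(\zeta)=\int\chi(t)e^{t\cdot\zeta}\,dt$. For real $u$ and $v$ we have $X(iv)\ge0$,
$X(iv)\gtrsim1$ if $|v|\le1$, and, by integration by parts,
$$|X(u+iv)|\le C(n,p,L)\,e^{2\varepsilon|u|}(1+|v|)^{-L-n-1}.$$
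The Poisson summation formula reads
$$h_k(x+i\theta)=\Delta_k^{-1}\sum_{y\in\theta+2\pi\Z^n}X\bigl(\Sigma_k^{-1/2}(x+iy)\bigr).$$
This gives (b), the total mass being $\chi_k(0)=1$.

Let $\nu$ be the number of $y\in2\pi\Z^n$ with $|y|_k^*\le1$. By (b), $\nu/\Delta_k\lesssim h_k(0)$.
A set of diameter at most $1$ in the norm $|\cdot|_k^*$ contains at most $\nu$ points of
$\theta+2\pi\Z^n$. Dividing $\R^n$ into congruent cubes for this norm, we get
$$\sum_{y\in\theta+2\pi\Z^n}(1+|y|_k^*)^{-n-1}\lesssim\nu.$$
Every $y$ in this sum satisfies $|y|_k^*\ge d_k(\theta)$, and (c) follows.

Parts (a) and (b) give $h_k(0)|T_k|\le2$, while (b), (c), and (\ref{vol}) give
$1\lesssim h_k(0)|T_k|$. Finally, choose $c=c(n,p)>0$ with $\chi\ge1/2$ on $|t|\le c$. A set of
diameter at most $c$ in the norm $|\cdot|_k$ contains at most $2h_k(0)$ lattice points, and
boundedly many such sets cover $U_k(3\varepsilon)$. This proves (d).
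\end{proof}

From now on we write
$$V_k=|T_k|Z(k)=\int_{S(k,\theta)}|z^k|^pe^{-\varphi}\,dV.$$
A local estimate is available over the sets $E_k$.

\begin{lem}
Suppose $k\in\Gamma$, $x_0\in E_k$, $\theta\in\T^n$, and $f$ is holomorphic on $\Omega$. Then
$$|f(e^{x_0+i\theta})|^p\lesssim\frac{e^{pk\cdot x_0}}{V_k}\int_{|x-x_0|_k^*\le a}\int_{\T^n}
\frac{|f(e^{x+iy})|^p}{(1+d_k(y-\theta))^{n+1}}\,dy\,\omega(x)\,dx.$$
\label{mean}
\end{lem}

\begin{proof}
Let $v(\zeta)=|f(e^\zeta)e^{-k\cdot\zeta}|^p$. The sub-mean value inequality on the ellipsoid
$|\Sigma_k^{-1/2}(\zeta-x_0-i\theta)|\le a$ gives
$$v(x_0+i\theta)\lesssim\Delta_k^{-2}\int_{|x-x_0|_k^*\le a}\int_{y\in\R^n,\,|y|_k^*\le1}
v(x+i\theta+iy)\,dy\,dx.$$
We fold the inner integral onto the torus. By Lemma~\ref{peak}, the resulting multiplicity at
$y\in\T^n$ is
$$\lesssim\Delta_kh_k(iy)\lesssim\Delta_k|T_k|^{-1}(1+d_k(y))^{-n-1}.$$
By (\ref{env}) we also have $\Delta_k^{-1}e^{-pk\cdot x}\lesssim\omega(x)/Z(k)$ on the region of
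integration. Inserting these two bounds proves the lemma.
\end{proof}

\section{A Pointwise Estimate in $F^p_\varphi$}

The goal of this section is a substitute for (\ref{local}) that holds at every point of $\Omega$.
Fix $0<p\le q<\infty$ and let $N$ be the least integer with $N\ge q$. We call $\theta$ an argument
of $z$ if $z_j=|z_j|e^{i\theta_j}$ for all $j$.

For $k\in\Lambda$ and $f\in F^p_\varphi$ define
$$I_k(f,\theta)=\int_{E_k}\int_{\T^n}\frac{|f(e^{x+iy})|^p}{(1+d_k(y-\theta))^{n+1}}\,dy\,
\omega(x)\,dx.$$
The subadditivity of $d_k$ gives
\begin{equation}
I_k(f,\theta')\le(1+d_k(\theta'-\theta))^{n+1}I_k(f,\theta).
\label{slow}
\end{equation}
The heart of the matter is the following lemma.

\begin{lem}
Suppose $f\in F^p_\varphi$ and all exponents in the Laurent series of $f$ are congruent modulo
$N\Z^n$. If $\theta$ is an argument of $z\in\Omega$, then
$$|f(z)|^q\lesssim\sum_{k\in\Lambda}I_k(f,\theta)^{q/p}\sum_{m\in A_k}|T_m|\,
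\frac{|z^m|^q}{V_m^{q/p}}.$$
\label{key}
\end{lem}

\begin{proof}
If $m_1,\dots,m_N$ are exponents of $f$, then $(m_1+\dots+m_N)/N$ is a lattice point. By
Lemma~\ref{exp} it lies in the convex hull of $\Gamma$, so it belongs to $\Gamma$. Thus
$$f(z)^N=\sum_{m\in\Gamma}c_mz^{Nm}=\sum_{k\in\Lambda}G_k(z),\qquad
G_k(z)=\sum_m\eta_k(m)c_mz^{Nm},$$
with absolute convergence on $\Omega$. Each $G_k$ is a finite sum. Since $q/N\le1$,
\begin{equation}
|f(z)|^q\le\sum_{k\in\Lambda}|G_k(z)|^{q/N}.
\label{sum}
\end{equation}
We fix $k$ and $\theta$ and estimate a single term. By continuity we may assume for this purpose
that $z=e^{x+i\theta}$ with $x\in D$.

We first estimate $G_k$ on the torus over $b_k$. Let
$$M=e^{k\cdot b_k}\left(I_k(f,\theta)/V_k\right)^{1/p},\qquad L=(n+1)/p.$$
Lemma~\ref{mean} and (\ref{slow}) give
$$|f(e^{b_k+i\theta'})|\lesssim M(1+d_k(\theta'-\theta))^L,\qquad\theta'\in\T^n.$$
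By Lemma~\ref{net}(c),
$$G_k(e^\zeta)=\int_{\R^n}f(e^{\zeta+iy/N})^Ng_k(y)\,dy,$$
and therefore
$$|G_k(e^{b_k+i\theta'})|\lesssim M^N(1+d_k(\theta'-\theta))^{NL}.$$
Now consider the finite exponential sum
$$H(\zeta)=G_k(e^\zeta)\left[\frac{h_k(\zeta-b_k-i\theta)}{h_k(0)}\right]^N.$$
By Lemma~\ref{peak}(c), we have $|H(\zeta)|\lesssim M^N$ whenever $\re\zeta=b_k$.

Next we move from $b_k$ to $x$. Each exponent of $H$ has the form $(m+l_1)+\dots+(m+l_N)$, where
every $m+l_j$ is a lattice point of $U_k(2\varepsilon)$. Choose $m_0\in\Z^n\cap U_k(2\varepsilon)$
so that $s=m_0\cdot(x-b_k)$ is as large as possible. Then
$$\tau\mapsto e^{-Ns\tau}H\bigl(b_k+i\theta+\tau(x-b_k)\bigr)$$
is a finite linear combination of functions $e^{-t\tau}$ with $t\ge0$, so it is bounded in the
half-plane $\re\tau\ge0$. On the imaginary axis its modulus is $\lesssim M^N$. By the
Phragm\'en-Lindel\"of principle the same bound holds at $\tau=1$. Since $h_k(x-b_k)\ge h_k(0)$, we
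conclude that
$$|G_k(z)|\le|H(x+i\theta)|\lesssim M^Ne^{Ns}.$$

Finally, another application of Lemma~\ref{peak}(a) gives
$$h_k(0)e^{qs}\le e^{qs}h_k(q(x-b_k))=\sum_l\chi_k(l)e^{q(m_0+l)\cdot(x-b_k)}
\le\sum_{m\in A_k}e^{qm\cdot(x-b_k)}.$$
For $m\in A_k$ we have $1/h_k(0)\sim|T_k|\sim|T_m|$ and, by Lemma~\ref{geo}(a),
$$Me^{m\cdot(x-b_k)}\sim|z^m|\left(I_k(f,\theta)/V_m\right)^{1/p}.$$
Hence
$$|G_k(z)|^{q/N}\lesssim I_k(f,\theta)^{q/p}\sum_{m\in A_k}|T_m|\,\frac{|z^m|^q}{V_m^{q/p}}.$$
Together with (\ref{sum}), this proves the lemma.
\end{proof}

An arbitrary $f\in F^p_\varphi$ is the sum of the $N^n$ functions
$$f_r(z)=N^{-n}\sum_{\tau_1^N=\dots=\tau_n^N=1}\tau^{-r}f(\tau_1z_1,\dots,\tau_nz_n),\qquad
r\in\Z^n/N\Z^n.$$
The exponents of $f_r$ lie in the class $r$, and $\|f_r\|_p\lesssim\|f\|_p$. For $m\in\Gamma$
define
$$J_f(m,\theta)=\sum_r\ \sum_{k\in\Lambda:\,m\in A_k}I_k(f_r,\theta).$$
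This sum has boundedly many terms. Let $d\rho$ denote the product of counting measure and Haar
measure on $\Gamma\times\T^n$. We can now state the main result of the section.

\begin{thm}
Suppose $f\in F^p_\varphi$. Then
\begin{equation}
\sup J_f+\int J_f\,d\rho\lesssim\|f\|_p^p,
\label{J}
\end{equation}
and for every $z\in\Omega$,
\begin{equation}
|f(z)|^q\lesssim\int J_f(m,\theta)^{q/p}\,\frac{|z^m|^q}{V_m^{q/p}}\,\mathbf 1_{S(m,\theta)}(z)\,
d\rho(m,\theta).
\label{point}
\end{equation}
\label{main}
\end{thm}

\begin{proof}
The bound for $\sup J_f$ follows from $I_k(f_r,\theta)\le\|f_r\|_p^p$. By Lemma~\ref{peak}(d) and
(\ref{vol}),
$$\#A_k\int_{\T^n}I_k(f_r,\theta)\,d\theta\lesssim\int_{E_k}\int_{\T^n}|f_r(e^{x+iy})|^p\,dy\,
\omega(x)\,dx.$$
We sum over $r$ and $k\in\Lambda$ and use the bounded overlap of the sets $E_k$ to obtain
(\ref{J}).

Let $\theta_0$ be an argument of $z$. Applying Lemma~\ref{key} to each $f_r$, we get
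$$|f(z)|^q\lesssim\sum_{m\in\Gamma}|T_m|J_f(m,\theta_0)^{q/p}\,\frac{|z^m|^q}{V_m^{q/p}}.$$
If $\theta\in\theta_0+T_m$, then $z\in S(m,\theta)$. Also $J_f(m,\theta_0)\lesssim J_f(m,\theta)$
for such $\theta$, by (\ref{slow}) and the fact that $d_k\sim d_m$ for $m\in A_k$. Integration over
these $\theta$ gives (\ref{point}).
\end{proof}

\section{Carleson Measures}

We keep the assumption $0<p\le q<\infty$ and set
$$\sigma_\mu(k,\theta)=V_k^{-q/p}\int_{S(k,\theta)}|z^k|^q\,d\mu,\qquad(k,\theta)\in\Gamma\times\T^n.$$
Integrating (\ref{point}) with respect to $\mu$ gives
\begin{equation}
\int_\Omega|f|^q\,d\mu\lesssim\int J_f^{q/p}\,\sigma_\mu\,d\rho.
\label{int}
\end{equation}
The following is a restatement of Theorem A.

\begin{thm}
For every $\mu$ we have
$$\sup\left\{\int_\Omega|f|^q\,d\mu:f\in F^p_\varphi,\ \|f\|_p\le1\right\}\sim\sup\sigma_\mu.$$
\label{carl}
\end{thm}

\begin{proof}
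Since $q\ge p$, it follows from (\ref{J}) that $\int J_f^{q/p}\,d\rho\lesssim\|f\|_p^q$. So
(\ref{int}) bounds the left side by a constant times $\sup\sigma_\mu$.

For the converse, define
$$P_{k,\theta}(e^\zeta)=V_k^{-1/p}e^{k\cdot\zeta}\,\frac{h_k(\zeta-b_k-i\theta)}{h_k(0)}.$$
This is a Laurent polynomial with exponents in $A_k\subset\Gamma$, so it belongs to
$F^p_\varphi$. Lemma~\ref{peak}(c) with $L=(n+1)/p$, together with (\ref{vol}) and (\ref{env}),
gives
$$\|P_{k,\theta}\|_p^p\lesssim\int e^{2p\varepsilon|x-b_k|_k^*}\omega_k(x)\,dx\lesssim1,$$
because $2p\varepsilon\le a/3$. By Lemma~\ref{peak}(a) and continuity,
$$|P_{k,\theta}(z)|\ge\tfrac12V_k^{-1/p}|z^k|,\qquad z\in S(k,\theta).$$
Therefore $\sigma_\mu(k,\theta)\le2^q\int|P_{k,\theta}|^q\,d\mu$, and the proof is complete.
\end{proof}

There is also a vanishing version. Call the embedding of $F^p_\varphi$ in $L^q(\mu)$ compact if it
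is bounded and $\int|f_j|^q\,d\mu\to0$ for every bounded sequence $\{f_j\}$ in $F^p_\varphi$ that
tends to $0$ locally uniformly.

\begin{thm}
The embedding of $F^p_\varphi$ in $L^q(\mu)$ is compact if and only if $\sigma_\mu$ is bounded
and, for each $t>0$, only finitely many $k\in\Gamma$ satisfy $\sup_\theta\sigma_\mu(k,\theta)>t$.
\end{thm}

\begin{proof}
Suppose the condition holds and $\{f_j\}$ is a sequence as above. Each $E_k$ is compact in $D$, so
$J_{f_j}(m,\theta)\to0$ uniformly in $\theta$ for each fixed $m$. Then (\ref{int}) and (\ref{J})
give
$$\limsup_j\int|f_j|^q\,d\mu\lesssim t\sup_j\|f_j\|_p^q$$
for every $t>0$.

Conversely, suppose the embedding is compact. Then $\sigma_\mu$ is bounded by Theorem~\ref{carl}.
Take distinct points $k_j\in\Gamma$ and any $\theta_j$. The functions $P_{k_j,\theta_j}$ are
bounded in $F^p_\varphi$, so they form a normal family. If $m$ is an exponent of
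$P_{k_j,\theta_j}$, then $|k_j-m|_m\lesssim1$ by Lemma~\ref{geo}(a), and for fixed $m$ this happens
for only finitely many $j$. So every limit function has zero Laurent series, and the sequence tends
to $0$ locally uniformly. Hence
$\sigma_\mu(k_j,\theta_j)\le2^q\int|P_{k_j,\theta_j}|^q\,d\mu\to0$.
\end{proof}

\section{The Berezin Transform and Toeplitz Operators}

In this section $p=q=2$, so all constants depend only on $n$. The monomials in $F^2_\varphi$ form
an orthogonal basis, and
$$K(z,u)=\sum_{m\in\Gamma}\frac{z^m\overline u^m}{Z(m)}.$$
In particular,
\begin{equation}
K(e^x,e^x)\,\omega(x)=\sum_{m\in\Gamma}\omega_m(x).
\label{diag}
\end{equation}
Taking the supremum over unit vectors $f$ in Lemma~\ref{mean}, we also find that
\begin{equation}
K(e^x,e^x)\lesssim e^{2k\cdot x}/V_k,\qquad x\in E_k.
\label{upper}
\end{equation}

The next lemma compares $\sigma_\mu$ with an angular average of $\widetilde\mu$. It requires no
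lower bound for the kernel itself.

\begin{lem}
For $k\in\Gamma$, $x_0\in E_k$, and $\theta\in\T^n$ we have
$$\sigma_\mu(k,\theta)\lesssim\int_{\T^n}\widetilde\mu(e^{x_0+i\theta+iy})\,h_k(iy)\,dy.$$
\label{ber}
\end{lem}

\begin{proof}
Let $u=e^{x_0+i\theta}$ and
$$g(z)=\int_{\T^n}K(z,e^{x_0+i\theta+iy})\,e^{ik\cdot y}h_k(iy)\,dy
=\sum_l\chi_k(l)\frac{z^{k+l}\overline u^{k+l}}{Z(k+l)}.$$
By the Cauchy-Schwarz inequality, Lemma~\ref{peak}(b), and (\ref{upper}),
$$\int_\Omega|g|^2\,d\mu\lesssim\frac{e^{2k\cdot x_0}}{V_k}\int_{\T^n}
\widetilde\mu(e^{x_0+i\theta+iy})\,h_k(iy)\,dy.$$

On the other hand, let $z=e^{x+i\theta'}$ with $\theta'\in\theta+T_k$. Then
$\cos(l\cdot(\theta'-\theta))\ge1/2$ whenever $\chi_k(l)\ne0$. Lemmas \ref{geo}(a) and \ref{peak}
give
$$\re\frac{g(z)}{z^k\overline u^k}\ge\frac12\sum_l\chi_k(l)\frac{e^{l\cdot(x+x_0)}}{Z(k+l)}
\gtrsim\frac{h_k(x+x_0-2b_k)}{Z(k)}\gtrsim\frac1{V_k}.$$
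By continuity, $|g(z)|\gtrsim|z^k|e^{k\cdot x_0}/V_k$ on all of $S(k,\theta)$. Thus
$$\int_\Omega|g|^2\,d\mu\gtrsim\frac{e^{2k\cdot x_0}}{V_k}\,\sigma_\mu(k,\theta).$$
The lemma follows by comparing the two estimates.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\mu$ is a Carleson measure, testing on the normalized reproducing kernels gives
$\widetilde\mu\le\|\mathbf T_\mu\|$. Conversely, Lemma~\ref{ber} gives
$\sup\sigma_\mu\lesssim\sup\widetilde\mu$, and Theorem~\ref{carl} applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
The function $\Phi$ is continuous and nondecreasing, and $C\Phi(t)\le\Phi(Ct)$ for $C\ge1$. For the
first inequality we may assume that $\mu$ is a Carleson measure. If $\kappa_u$ is the normalized
kernel at $u$, Jensen's inequality gives
$\Phi(\widetilde\mu(u))\le\langle\Phi(\mathbf T_\mu)\kappa_u,\kappa_u\rangle$. The integral of the
right side against $d\lambda$ is $\tr\Phi(\mathbf T_\mu)$.

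We turn to the second inequality. Let $A\ge1$. By Lemma~\ref{ber} and Jensen's inequality, there is
a constant $C$ such that
$$\int_{\T^n}\Phi(A\sigma_\mu(k,\theta))\,d\theta\le\int_{\T^n}
\Phi(CA\widetilde\mu(e^{x+i\theta}))\,d\theta,\qquad x\in E_k.$$
Multiply by $\omega_k(x)$, integrate over $E_k$, and sum over $k\in\Gamma$. Since
$\int_{E_k}\omega_k\,dx\gtrsim1$, it follows from (\ref{diag}) that
\begin{equation}
\int\Phi(A\sigma_\mu)\,d\rho\le\int_\Omega\Phi(C'A\widetilde\mu)\,d\lambda,
\label{half}
\end{equation}
where $C'$ depends only on $n$.

Now let $\{e_j\}$ be an orthonormal system in $F^2_\varphi$. Each map $f\mapsto f_r$ is an
orthogonal projection, so Bessel's inequality gives $\sum_j|(e_j)_r(z)|^2\le K(z,z)$. By
(\ref{upper}) and (\ref{vol}),
$$\sum_jI_k((e_j)_r,\theta)\lesssim|T_k|\int_{E_k}\frac{e^{2k\cdot x}}{V_k}\,\omega(x)\,dx\le1.$$
Combining this with (\ref{int}) and (\ref{J}), we find $B=B(n)\ge1$ such that
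$$\int_\Omega|e_j|^2\,d\mu\le B\int\sigma_\mu J_{e_j}\,d\rho,\qquad\int J_{e_j}\,d\rho\le B,\qquad
\sum_jJ_{e_j}\le B.$$
The measure $B^{-1}J_{e_j}\,d\rho$ has mass at most $1$, and $\Phi(0)=0$. Jensen's inequality
therefore gives
\begin{equation}
\sum_j\Phi\left(\int_\Omega|e_j|^2\,d\mu\right)\le\sum_j\frac1B\int\Phi(B^2\sigma_\mu)J_{e_j}\,d\rho
\le\int\Phi(B^2\sigma_\mu)\,d\rho.
\label{ons}
\end{equation}

Take $A=B^2$ and $C_n=C'A$. We may assume that the right side of (\ref{half}) is finite. Since
$\Phi$ grows at least linearly at infinity, $\sigma_\mu$ is then the sum of a bounded function and
a function in $L^1(d\rho)$. By (\ref{int}) and (\ref{J}), $\mu$ is a Carleson measure.

It remains to observe that $\tr\Phi(\mathbf T_\mu)$ is at most the supremum of the left side of
(\ref{ons}) over all orthonormal systems. If $\Phi$ is positive at a point of the essential
spectrum of $\mathbf T_\mu$, this supremum is infinite. Otherwise the part of the spectrum on which
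$\Phi>0$ consists of eigenvalues of finite multiplicity, and we let $\{e_j\}$ be the corresponding
eigenvectors. The second inequality now follows from (\ref{ons}) and (\ref{half}).

Assertions (a) and (b) are obtained by taking $\Phi(v)=v^s$ and $\Phi(v)=(v-t)_+$.
\end{proof}

We close by showing that torus symmetry alone does not suffice. We use Carleson's example
\cite{Ca}: there is a positive measure on the bidisk with $\mu(Q_I\times Q_J)\le|I||J|$ for all
Carleson squares $Q_I$ and $Q_J$, for which the double Poisson integral is not bounded from
$L^2(\T^2)$ to $L^2(\mu)$.

\begin{pro}
There is no constant $C$ such that $\|\mathbf T_\mu\|\le C\sup\widetilde\mu$ for all compactly
supported $\mu$ and all smooth positive multiradial weights on the bidisk.
\label{sharp}
\end{pro}

\begin{proof}
Suppose there were such a constant. Apply it to the weights
$$\pi^{-2}\alpha^2(1-|z_1|^2)^{\alpha-1}(1-|z_2|^2)^{\alpha-1},\qquad0<\alpha<1.$$
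The corresponding Berezin transform is $\int W(z,u)^{1+\alpha}\,d\mu(z)$, where
$$W(z,u)=\prod_{j=1}^2\frac{1-|u_j|^2}{|1-z_j\overline u_j|^2}.$$
As $\alpha\to0$, the norm of a polynomial tends to its norm in $L^2(\T^2)$, and
$W^{1+\alpha}\to W$ uniformly for $z$ in a compact set and $u$ in the bidisk. Hence
$$\int|f|^2\,d\mu\le C\|f\|_{L^2(\T^2)}^2\sup_u\int W(z,u)\,d\mu(z)$$
for all polynomials $f$ and all compactly supported $\mu$. By monotone convergence this holds for
all $\mu$.

The supremum on the right is unchanged if $\mu$ is reflected by conjugating either variable. It is
finite for Carleson's measure, by the usual dyadic estimate in each variable. Splitting a
trigonometric polynomial into four parts according to the quadrant of its frequencies, we conclude
that the double Poisson integral is bounded from $L^2(\T^2)$ to $L^2(\mu)$ for that measure. This
is a contradiction.
\end{proof}

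\end{document}
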